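# A variational proof of the thermal softening of crystalline membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Nelson–Peliti model of a thermally fluctuating elastic sheet in three-dimensional space. Its renormalized Young modulus has been predicted since 1988 to vanish at long wavelengths. We prove that, at every positive temperature and for all values of the bare elastic constants, this modulus has no positive lower bound as the sheet grows. If it stays bounded from below, then the positive parts of its averages over dyadic shells of wave vectors tend to zero in Cesàro mean. The proof uses integration by parts with configuration-dependent test fields and needs no small parameter. It gives no rate of decay.

## 1. Introduction

Thermal fluctuations are believed to change the elasticity of thin solid sheets, such as graphene, in a qualitative way; see Le Doussal and Radzihovsky [10] for a survey. Nelson and Peliti [15] observed that eliminating the in-plane phonons produces a long-range interaction between Gaussian curvatures. Their self-consistent analysis kept the in-plane moduli constant. Aronovitz and Lubensky [1] then predicted, by expanding around internal dimension four, that these moduli vanish like $|q|^{\eta_u}$ as the wave vector $q$ tends to zero.

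This *anomalous elasticity* is supported by expansions in large codimension (David and Guitter [5]), by the self-consistent screening approximation, which gives $\eta_u\approx0.36$ [10], by functional renormalization (Kownacki and Mouhanna [7]), by higher-order loop calculations (Mauri and Katsnelson [12], Pikelner [16]), and by simulation (Tröster [18]). None of the analytical methods is controlled for a two-dimensional sheet in $\mathbb R^3$, and parts of the picture have been contested (Aseginolaza *et al.* [2]). Rigorous work on membrane models, for example Cipriani, Dan and Hazra [4], concerns bending energies without the stretching term. We know of no earlier proof that the renormalized Young modulus fails to stay bounded away from zero. The present paper gives one.

Let $\mathbb T=(\mathbb R/L\mathbb Z)^2$. Let $\mathcal E$ be the space of real trigonometric polynomials on $\mathbb T$ with wave vectors $0<|k|\le\Lambda$, and let $P$ be the orthogonal projection onto $\mathcal E$. A height function $h\in\mathcal E$ has energy

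$$
H(h)=\frac\kappa2\|\Delta h\|^2+\frac\sigma2\|\nabla h\|^2+\frac Y2\|s\|^2,\qquad s=(-\Delta)^{-1}P\det\nabla^2h .\tag{1.1}
$$

Here $\kappa>0$ is the bending rigidity, $\sigma\ge0$ is the tension, $Y>0$ is the bare Young modulus, and $s$ is the part of the strain which in-plane displacements cannot relax. Height and strain have the same cutoff $\Lambda$.

Write $\mathrm E$ for expectation under the density proportional to $e^{-H/T}$ on $\mathcal E$, and $\hat s(q)$ for the coefficient of $s$ along $L^{-1}e^{iq\cdot x}$. The *renormalized Young modulus* is

$$
Y_L(q)=Y-\frac{Y^2}{T}\,\mathrm E|\hat s(q)|^2 .\tag{1.2}
$$

It is the second derivative at $t=0$ of the free energy when $s$ is replaced by $s-tF$ in (1.1), with $F$ a normalized wave of wave vector $q$. It agrees with the usual definition through the propagator of the Airy stress field [12, equations (11) and (23)]. For fixed $L$, it tends to $Y$ as $T\to0$.

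We show that, for a tensionless sheet and all $T,\kappa,Y,\Lambda,q_0>0$,

$$
\limsup_{L\to\infty}\ \min_{0<|q|\le q_0}Y_L(q)\le0 .
$$

The result does not assume a flat phase, scaling, or decay of correlations. It is, however, qualitative: the predicted power law remains open, and so does the nonnegativity of $Y_L$.

The proof rests on an alternative at each length scale. Either the wrinkles of the sheet absorb a strain imposed at that scale, or the sheet carries many approximate self-stresses. In the second case the Airy functions of these self-stresses are soft bending modes. Soft modes must fluctuate, and their fluctuations soften the sheet at all much larger scales. Hence the second case cannot occur too often.

Several ingredients are known. Bounding fluctuations from below by integration by parts is the classical Bogoliubov inequality of Mermin [13]. Resolvents serve as test functions in the variational bounds of Landim *et al.* [8]. The correspondence between self-stresses and bending modes is the static-geometric analogy of shell theory (Calladine [3]), recently applied to periodic shells by Nassar [14] and Sun *et al.* [17]. Softening by wrinkles is the mechanism in Le Doussal and Radzihovsky [9] and Košmrlj and Nelson [6]. Our contribution is to make this mechanism work for the exact Gibbs measure.

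Section 2 fixes notation. Section 3 derives a variational upper bound for $Y_L$, constructs the test fields, and states the main theorem with its conditions. The theorem is proved in Appendix A.

## 2. Preliminaries

By a change of units we take $\Lambda=Y=T=1$. Thus $Y_L(q)=1-\mathrm E|\hat s(q)|^2\le1$. Wave vectors lie in $(2\pi/L)\mathbb Z^2$, and at most $C\rho^2L^2$ nonzero ones have length at most $\rho$. Constants $C$ depend only on $\kappa$, and constants $C_R$ may also depend on $R$.

We write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm, $\|\cdot\|_{\rm HS}$ for the Hilbert–Schmidt norm, and $\operatorname{av}$ for the average over a finite set. A *scale* is a number $R\in\{2,4,8,\dots\}$. Let $\mathcal E_R\subset\mathcal E$ consist of the functions with wave vectors $1/R\le|k|\le1$, and let $P_R$ be the projection onto $\mathcal E_R$.

We use $\omega=-\Delta h$ as the coordinate on $\mathcal E$, and $D_W$ denotes the derivative in $\omega$ in the direction $W$. Put $\partial=\nabla(-\Delta)^{-1}$, so that $\nabla h=\partial\omega$. For a $2\times2$ matrix $N$, let $N[k]=k^\perp\cdot Nk^\perp/|k|^2$. For a matrix field $f$, define $\mathcal Pf\in\mathcal E$ by $\widehat{\mathcal Pf}(k)=\hat f(k)[k]$, so that $\|\mathcal Pf\|\le\|f\|$. For $u,w\in\mathcal E$, set

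$$
M_uw=\mathcal P(\partial u\otimes\partial w).
$$

Then $s=\frac12M_\omega\omega$ and $D_Ws=M_\omega W$.

**Lemma 2.1.** *The form $\langle v,M_uw\rangle$ is symmetric in $u,v,w\in\mathcal E$. Moreover,*

$$
\|M_uP_R\|_{\rm HS}^2\le C\sum_r|\hat u(r)|^2\min(R,1/|r|)^2\le CR^2\|u\|^2,\tag{2.1}
$$

*and $\|M_u\|_{\rm HS}\le CR\|u\|$ when $u\in\mathcal E_R$.*

*Proof.* The matrix element of $M_u$ from wave vector $p$ to $p+r$ is $L^{-1}\hat u(r)t(r,p)$, where

$$
t(r,p)=\frac{(r\times p)^2}{|r|^2|p|^2|p+r|^2}.\tag{2.2}
$$

This is symmetric in the three sides of the triangle, and $t\le\max(|r|,|p|)^{-2}$. The bounds follow by summing $L^{-2}t^2$ over $p$. ∎

Since the Gibbs measure is translation invariant, every unit vector $F\in\mathcal E$ satisfies

$$
1-\mathrm E\langle s,F\rangle^2=\sum_k|\hat F(k)|^2\,Y_L(k).\tag{2.3}
$$

## 3. The variational bound

Section 3.1 bounds (2.3) in terms of an arbitrary test field. Section 3.2 specifies the test fields, and Section 3.3 states the asymptotic results.

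### 3.1. Basic identities

All functions and vector fields differentiated below are smooth in $\omega$, and they and their derivatives grow at most polynomially. For a field $V:\mathcal E\to\mathcal E$, put $\delta(V)=D_VH-\operatorname{div}V$.

**Proposition 3.1.** *For every function $\Phi$ and field $V$,*

$$
\mathrm E[\Phi\,\delta(V)]=\mathrm E\,D_V\Phi,\tag{3.1}
$$

$$
\mathrm E\,\delta(V)^2=\mathrm E\big[\kappa\|V\|^2+\sigma\|\partial V\|^2+\|M_\omega V\|^2+\langle V,M_sV\rangle+\operatorname{tr}\big((DV)^2\big)\big].\tag{3.2}
$$

*Proof.* Identity (3.1) is integration by parts. Next,

$$
D_V\delta(V)=D^2H(V,V)+\operatorname{tr}((DV)^2)+\delta(D_VV),
$$

and the last term has mean zero. So (3.2) follows from (3.1) with $\Phi=\delta(V)$. ∎

Taking $\Phi=1$ and $V=\omega$ gives

$$
\kappa\,\mathrm E\|\omega\|^2+2\,\mathrm E\|s\|^2\le\dim\mathcal E\le CL^2.\tag{3.3}
$$

**Corollary 3.2.** *Let $F\in\mathcal E$ be a unit vector, $X=\langle s,F\rangle$, and $\theta$ a real function of $\omega$. Then*

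$$
\begin{aligned}
\mathrm E\,\theta^2(1-X^2)\le{}&\mathrm E\,\theta^2\big[\|F-M_\omega V\|^2+\kappa\|V\|^2+\sigma\|\partial V\|^2+\langle V,M_sV\rangle\big]\\
&+\mathrm E\big[\operatorname{tr}\big((D(\theta V))^2\big)-2\theta XD_V\theta\big].
\end{aligned}\tag{3.4}
$$

*Proof.* Expand $\mathrm E(\theta X-\delta(\theta V))^2\ge0$ using (3.1), (3.2) and $D_VX=\langle F,M_\omega V\rangle$. ∎

### 3.2. The test fields

#### 3.2.1. Definition and upper bound

Fix scales $R_1<\dots<R_n$ and a number $\lambda\ge\sqrt n$, and put $\gamma_j=(\lambda R_j)^{-1/2}$. For $v=(v_j)\in\bigoplus_j\mathcal E_{R_j}$, define

$$
\Gamma v=\sum_j\gamma_jv_j,\qquad Jv=M_\omega\Gamma v,\qquad (Sv)_j=\gamma_j^2M_sv_j\in\mathcal E,
$$

and let $G=(I+J^*J+S^*S)^{-1}$. Note that $\Gamma$ has norm at most $C$, and that $G^{1/2}$, $JG^{1/2}$ and $SG^{1/2}$ are contractions.

Given a unit vector $F\in\mathcal E$, we take

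$$
v=GJ^*F,\qquad V=\Gamma v,\qquad \tau=F-M_\omega V,\qquad z=\langle F,\tau\rangle .
$$

Thus $\tau$ is the strain left after a penalized attempt to absorb $F$ by bending. We have

$$
(I+S^*S)v=J^*\tau .\tag{3.5}
$$

Pairing (3.5) with $v$, and using $z\le\|\tau\|$, gives

$$
z=\|\tau\|^2+\sum_jz_j\le1,\qquad z_j=\|v_j\|^2+\|(Sv)_j\|^2.\tag{3.6}
$$

**Lemma 3.3.** *For each $\omega$ there are linear maps $\mathcal A,\mathcal B$ on $\mathcal E$ such that*

$$
\|G^{-1/2}D_Wv\|+\|D_W\tau\|\le C\big(\|\mathcal AW\|+\|\mathcal BM_\omega W\|\big),\qquad W\in\mathcal E,
$$

*with $\|\mathcal AP_{R_j}\|_{\rm HS}^2\le CzR_j/\lambda$ for every $j$, and $\|\mathcal B\|_{\rm HS}^2\le Cz/\lambda^2$.*

*Proof.* Let a prime denote $D_W$. Differentiating (3.5) and using the symmetry in Lemma 2.1,

$$
G^{-1}v'=\Gamma^*M_\tau W-J^*M_VW-S'^*Sv-S^*S'v,\qquad \tau'=-M_VW-Jv'.
$$

Define

$$
\mathcal AW=(\Gamma^*M_\tau W,\ M_VW),\qquad
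\mathcal Bu=\big(\gamma_i^2P_{R_i}M_{(Sv)_i}u,\ \gamma_i^2M_{v_i}u\big)_{i\le n}.
$$

Then $(S'^*Sv,S'v)=\mathcal BM_\omega W$, which gives the first inequality.

By Lemma 2.1, $\|\mathcal B\|_{\rm HS}^2\le C\sum_i\gamma_i^4R_i^2z_i\le Cz/\lambda^2$. The same lemma and the Cauchy–Schwarz inequality give

$$
\|\mathcal AP_{R_j}\|_{\rm HS}^2\le C(\|\tau\|^2+\|v\|^2)\sum_i\gamma_i^2\min(R_i,R_j)^2\le CzR_j/\lambda .\qquad∎
$$

**Proposition 3.4.** *Suppose that $\sigma R_n^2\le1$, that $0\le\theta\le1$, and that $|D_W\theta|\le\xi(\|W\|+\|M_\omega W\|)$ for all $W$ and some constant $\xi\le1$. Then*

$$
\mathrm E\,\theta^2(1-X^2)\le C\,\mathrm E\,\theta^2z+C\xi(1+\mathrm EX^2).
$$

*Proof.* We bound the terms of (3.4). By (3.6), $\|\tau\|^2+\kappa\|V\|^2+\sigma\|\partial V\|^2\le Cz$. Since the $\gamma_j$ decrease geometrically,

$$
|\langle V,M_sV\rangle|\le2\sum_{i\le j}\frac{\gamma_j}{\gamma_i}\|(Sv)_i\|\,\|v_j\|\le Cz .
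$$

Also $|D_V\theta|\le C\xi$, because $\|M_\omega V\|\le2$.

By cyclicity of the trace,

$$
\operatorname{tr}\big((D(\theta V))^2\big)\le\|G^{-1/2}D(\theta v)\,\Gamma G^{1/2}\|_{\rm HS}^2 .
$$

Lemma 3.3 and $\|G^{-1/2}v\|\le1$ bound the right-hand side by

$$
C\theta^2\Big(\sum_j\gamma_j^2\|\mathcal AP_{R_j}\|_{\rm HS}^2+\|\mathcal B\|_{\rm HS}^2\Big)+C\xi^2\le C\theta^2\frac{nz}{\lambda^2}+C\xi^2 .
$$

As $n\le\lambda^2$, the result follows. ∎

#### 3.2.2. A single scale

Take $n=\lambda=1$ and $R_1=R$, and write $z^R(F)$ for $z$. We regard

$$
J=R^{-1/2}M_\omega P_R,\qquad S=R^{-1}M_sP_R,\qquad \Pi=(I+J^*J+S^*S)^{-1}
$$

as operators on $\mathcal E$. The operator $\Pi$ preserves $\mathcal E_R$, where it selects the bending modes that cost little energy. Let $d_R(\omega)$ be the number of singular values of $S$ exceeding one.

The next result is our form of the static-geometric analogy. Up to an error of small trace, a strain that is not absorbed is a soft bending mode.

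**Proposition 3.5.** *There is a translation covariant operator $\Xi(\omega)\ge0$ with $\operatorname{tr}\Xi\le C(d_R+L^2/R^2)$ such that, for all $F$,*

$$
z^R(F)\le2\langle F,\Pi F\rangle+\langle F,\Xi F\rangle .
$$

*Proof.* Put $\Sigma=I+S^*S$. Then $z^R(F)=\langle F,\mathcal DF\rangle$, where

$$
\mathcal D=I-J\Pi J^*=(I+J\Sigma^{-1}J^*)^{-1}.
$$

Replace $\Sigma$ by $\Sigma_0=I+S^*S\,\mathbf 1(S^*S\le1)$, and $J$ by $J_0=P_RJ$. These changes have rank at most $d_R$ and $CL^2/R^2$, respectively. By Lemma 2.1, $J_0$ is symmetric. Since $I\le\Sigma_0\le2I$,

$$
\mathcal D_0:=(I+J_0\Sigma_0^{-1}J_0)^{-1}\le2(2I+J_0^2)^{-1}\le2(\Sigma_0+J_0^2)^{-1}=:2\Pi_0 .
$$

Both $\mathcal D-\mathcal D_0$ and $\Pi-\Pi_0$ have norm at most one and rank at most $C(d_R+L^2/R^2)$. Take $\Xi=|\mathcal D-\mathcal D_0|+2|\Pi-\Pi_0|$. ∎

### 3.3. Asymptotic results

We now let $L\to\infty$ along an arbitrary sequence, with $\kappa$ fixed and $\sigma=\sigma_L$. For $i\ge1$, define

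$$
A_i=\{q:2^{-i-1}<|q|\le2^{-i}\},\qquad y_i=\liminf_{L\to\infty}\ \operatorname*{av}_{q\in A_i}Y_L(q).
$$

#### 3.3.1. Conditions

(i) The tension satisfies $\sigma_L\ge0$ and $\sigma_L\to0$.

(ii) There are $\rho_0>0$ and $C_0<\infty$ such that, for $0<\rho\le\rho_0$,

$$
\liminf_{L\to\infty}\ \operatorname*{av}_{0<|q|\le\rho}Y_L(q)\ge-C_0 .
$$

#### 3.3.2. Discussion of the conditions

Condition (i) covers the tensionless sheet. At a fixed positive tension the modulus is expected to have a positive limit.

Condition (ii) is needed only for part (b) of the theorem. It holds if $Y_L\ge0$, as the physical theory predicts, and it allows bounded negative values. It can fail only if the stress fluctuations $\mathrm E|\hat s(q)|^2$ become unbounded at long wavelengths. We do not know how to exclude this, but it would make $Y_L$ negative, so it does not affect part (a).

#### 3.3.3. Main result

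**Theorem 3.6.** *For every temperature and all bare elastic constants, the following hold.*

(a) *Under condition* (i), *for every $q_0>0$,*

$$
\limsup_{L\to\infty}\ \min_{0<|q|\le q_0}Y_L(q)\le0 .
$$

(b) *Under conditions* (i) *and* (ii),

$$
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\max(y_i,0)=0 .
$$

In particular, suppose that $Y_L\ge0$ and that the shell averages converge along the sequence. Then their limits $y_i$ tend to zero along a set of indices of density one.

## Appendix A: Proofs

We first prove part (b), assuming (i) and (ii). The first lemma shows that the error in Proposition 3.5 is controlled at most scales. Put $b_L(R)=R^2L^{-2}\,\mathrm E\,d_R$.

**Lemma A.1.** *There is $C_1<\infty$ such that $\limsup_{L\to\infty}\sum_{i=1}^nb_L(2^i)\le C_1n$ for all $n$.*

*Proof.* For $i\le n$, the singular values of $M_sP_{2^i}$ are dominated by the singular values $\mu$ of $M_sP_{2^n}$. Hence

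$$
\sum_{i\le n}4^id_{2^i}\le\sum_\mu\ \sum_{i:\,2^i<\mu}4^i\le2\|M_sP_{2^n}\|_{\rm HS}^2 .
$$

By (ii) and (3.3), $\limsup_LL^{-2}\sum_{|r|\le\rho}\mathrm E|\hat s(r)|^2$ is at most a constant times $\rho^2$ for all $\rho\le1$. Apply (2.1), splitting the sum into the disc $|r|\le2^{-n}$ and $n$ dyadic shells. ∎

We next study the soft modes at a scale $R$ with $\sigma R^2\le1$. On $\mathcal E_R$, consider the inner product

$$
\mathfrak a(Z,Z')=\langle Z,\Pi^{-1}Z'\rangle=\langle Z,Z'\rangle+R^{-1}\langle M_\omega Z,M_\omega Z'\rangle+R^{-2}\langle M_sZ,M_sZ'\rangle,
$$

with norm $|\cdot|_{\mathfrak a}$. For a fixed $e\in\mathcal E_R$, let $W_e=\Pi e$. Then $|W_e|_{\mathfrak a}\le\|e\|$. Differentiating $\mathfrak a(Z,W_e)=\langle Z,e\rangle$ gives

$$
\mathfrak a(Z,D_WW_e)=-(D_W\mathfrak a)(Z,W_e).\tag{A.1}
$$

**Lemma A.2.** *Fix one argument of the trilinear form $(D_W\mathfrak a)(Z,Z')$, and let the other two range over $(\mathcal E_R,\mathfrak a)$. The resulting bilinear form has Hilbert–Schmidt norm at most*

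- *$C\sqrt R\,|Z|_{\mathfrak a}$ if $Z$ is fixed, and likewise for $Z'$;*
- *$C\sqrt R\,(\|W\|+\|M_\omega W\|)$ if $W\in\mathcal E$ is fixed.*

*Moreover, $\mathrm E\,\delta(W_e)^2\le CR$ when $\|e\|=1$.*

*Proof.* The form equals

$$
R^{-1}\langle M_ZW,M_\omega Z'\rangle+R^{-2}\langle M_ZM_\omega W,M_sZ'\rangle
$$

plus the same expression with $Z$ and $Z'$ exchanged. Each term is the symmetric form of Lemma 2.1 with at least one argument in $\mathcal E_R$. Fixing any argument of that form leaves a Hilbert–Schmidt norm of at most $CR$ times the norm of the fixed argument. The two bounds now follow from $\|M_\omega Z\|\le\sqrt R|Z|_{\mathfrak a}$ and $\|M_sZ\|\le R|Z|_{\mathfrak a}$.

The operator $DW_e$ has range in $\mathcal E_R$. So the trace of its square is at most its squared Hilbert–Schmidt norm on $(\mathcal E_R,\mathfrak a)$, which is at most $CR$ by (A.1). The other terms of (3.2) are at most $CR$ since $|W_e|_{\mathfrak a}\le1$. ∎

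Fix a power of two $K\ge2$, and consider scales $R=2^{i+1}K$. Then $A_i=\{K/R<|q|\le2K/R\}$. Let $Q$ be the projection onto these wave vectors, so that $\|Q\|_{\rm HS}\le CKL/R$. Sums over $e$ will run over a real orthonormal basis of the range of $Q$. Define

$$
U=\partial\,\Pi Q,\qquad \mathcal N_R(x)=\sum_eUe(x)\otimes Ue(x).
$$

This is a stationary field of positive semi-definite matrices, independent of the basis. It measures the local density of soft modes. Its spectral measure is

$$
\nu_R^L=L^{-2}\sum_r\mathrm E|\hat{\mathcal N}_R(r)|^2\,\delta_r ,
$$

where $\delta_r$ is the unit mass at $r$.

**Lemma A.3.** *We have $\operatorname{tr}\mathcal N_R(x)\le C_R$, and for every $\rho>0$,*

$$
\nu^L_R(\mathbb R^2)\le CK^2,\qquad \nu_R^L(|r|>\rho)\le\frac{CK^2\log(2R)}{\rho^2R^2}.
$$

*Proof.* Evaluation of $\partial u$ at a point has norm at most $C_R$ on $\mathcal E_R$. This gives the first bound.

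For a matrix field $f$, put $B_f=P_R\partial^*f\,\partial P_R$. Then

$$
|\langle f,\mathcal N_R\rangle|=|\operatorname{tr}(\Pi Q\Pi B_f)|\le\frac{CKL}R\|B_f\|_{\rm HS},
$$

$$
\|B_f\|_{\rm HS}^2\le\sum_r|\hat f(r)|^2\,L^{-2}\sum_p\frac1{|p|^2|p+r|^2},
$$

where $|p|$ and $|p+r|$ lie in $[1/R,1]$. The normalized inner sum is at most $CR^2$ by the Cauchy–Schwarz inequality. If $|r|>\rho$, then one of $|p|,|p+r|$ exceeds $\rho/2$, and it is at most $C\rho^{-2}\log(2R)$. The claims follow by duality. ∎

The operator $U$ is nonlocal, but it nearly commutes with slowly varying functions.

**Lemma A.4.** *Let $F\in\mathcal E$ be a unit vector with wave vectors $|k|\le\rho$. Choose the basis $(e)$ to diagonalize $QFQ$, where $F$ acts by multiplication, and let $\mu_e$ be the eigenvalues. Then $\sum_e\mu_e^2\le CK^2/R^2$ and*

$$
\mathrm E\Big\|\sum_e\mu_e\,Ue\otimes Ue-F\mathcal N_R\Big\|^2\le C_R\,\rho .\tag{A.2}
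$$

*Proof.* First, $\sum_e\mu_e^2\le\|FQ\|_{\rm HS}^2=|A_i|/L^2\le CK^2/R^2$.

Extend $J$ and $S$ by zero to $L^2(\mathbb T)$, and let $U(x,y)$ be the kernel of $U$. The field in (A.2) is

$$
\int(F(y)-F(x))\,U(x,y)\otimes U(x,y)\,dy .
$$

Its squared norm at $x$ is at most $\operatorname{tr}\mathcal N_R(x)\int|F(y)-F(x)|^2|U(x,y)|^2dy$. For an operator $O$, write $O^{(k)}=e^{-ik\cdot x}Oe^{ik\cdot x}$. Since $\mathrm E|U(x,y)|^2$ depends only on $x-y$, the left-hand side of (A.2) is at most

$$
C_R\sum_k|\hat F(k)|^2L^{-2}\,\mathrm E\|U^{(k)}-U\|_{\rm HS}^2 .
$$

It therefore suffices to show, for $O=U$ and wave vectors $0<|k|\le1$, that

$$
L^{-2}\,\mathrm E\|O^{(k)}-O\|_{\rm HS}^2\le C_R|k|.\tag{A.3}
$$

As $|k|\ge2\pi/L$, at most $C|k|L^2$ wave vectors lie within distance $2|k|$ of a given circle of radius at most one. This proves (A.3) for the multipliers $Q$ and $\partial P_R$.

Now consider $M_uP_R$ and fix $r$ in (2.2). Discard the points $p$ within $2|k|$ of the circles $|p|=1/R$, $|p|=1$ and $|p+r|=1$, and the two points with $p+r\in\{0,-k\}$. Since $t\le R^2$ on the support, these points contribute at most $C_R|k|\,|\hat u(r)|^2$. For the remaining points, the formula $t(r,p)=|p|^{-2}\sin^2\angle(r,p+r)$ gives

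$$
|t(r,p+k)-t(r,p)|^2\le C_R|k|/|p+r| .
$$

Summing over $p$ and $r$, we obtain $\|(M_uP_R)^{(k)}-M_uP_R\|_{\rm HS}^2\le C_R|k|\,\|u\|^2$. By (3.3), the bound (A.3) holds for $J$ and $S$.

The resolvent identity gives

$$
\|\Pi^{(k)}-\Pi\|_{\rm HS}\le2\|J^{(k)}-J\|_{\rm HS}+2\|S^{(k)}-S\|_{\rm HS},
$$

because $\Pi$, $J\Pi$ and $S\Pi$ are contractions. So (A.3) holds for $\Pi$, and hence for $U=(\partial P_R)\Pi Q$. ∎

The next lemma is the central step. It says that the residual strain $\tau$ is nearly orthogonal to the strain that the soft modes can produce.

**Lemma A.5.** *In the setting of Section 3.2.1, suppose that $R_1\ge4K$, that $\sigma R_n^2\le1$, and that $F$ has wave vectors $|k|\le\rho$. Then, for every $j$,*

$$
\big|\mathrm E\langle\tau,\mathcal P(F\mathcal N_{R_j})\rangle\big|\le CK\big(\lambda^{-1/2}+(\lambda\,\mathrm Ez_j)^{1/2}\big)+C_{R_j}\rho^{1/2}.
$$

*Proof.* Write $R=R_j$, take the basis of Lemma A.4, and put

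$$
x_e=\mathrm E\langle\tau,M_{W_e}W_e\rangle=\mathrm E\langle\tau,\mathcal P(Ue\otimes Ue)\rangle .
$$

By that lemma and the Cauchy–Schwarz inequality, it suffices to prove

$$
\sum_ex_e^2\le CR^2(\lambda^{-1}+\lambda\,\mathrm Ez_j).\tag{A.4}
$$

Let $Z=\Pi P_RM_\omega\tau$, so that $\mathfrak a(Z,W)=\langle\tau,M_\omega W\rangle$ for $W\in\mathcal E_R$. The $j$th component of (3.5) reads

$$
\gamma_j\langle\tau,M_\omega W\rangle=\langle v_j,W\rangle+\gamma_j^2\langle(Sv)_j,M_sW\rangle .
$$

Hence $|Z|_{\mathfrak a}^2\le\lambda Rz_j$.

Apply (3.1) to the field $W_e$ and the function $\Phi_e=\langle\tau,M_\omega W_e\rangle=\langle Z,e\rangle$. Using (A.1), we get

$$
x_e=\mathrm E[\Phi_e\delta(W_e)]-\mathrm E\langle D_{W_e}\tau,M_\omega W_e\rangle+\mathrm E(D_{W_e}\mathfrak a)(Z,W_e).
$$

We bound the sum of squares of each term.

For the first term, Lemma A.2 gives

$$
\sum_e\big(\mathrm E[\Phi_e\delta(W_e)]\big)^2\le CR\,\mathrm E\|Z\|^2\le C\lambda R^2\,\mathrm Ez_j .
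$$

For the second, the map $e\mapsto M_\omega W_e$ has norm at most $\sqrt R$. By Lemma 3.3,

$$
\sum_e\langle D_{W_e}\tau,M_\omega W_e\rangle^2\le CR\big(\|\mathcal AP_R\|_{\rm HS}^2+R\|\mathcal B\|_{\rm HS}^2\big)\le CR^2/\lambda .
$$

For the third, Lemma A.2 with $Z$ fixed gives

$$
\sum_e\big((D_{W_e}\mathfrak a)(Z,W_e)\big)^2\le CR|Z|_{\mathfrak a}^2\le C\lambda R^2z_j .
$$

Together with Jensen's inequality, these bounds prove (A.4). ∎

We will test with wave packets. For $1\le\ell\le L$, let $g$ be the real function of norm one whose Fourier coefficients equal a positive constant on $|k|\le1/\ell$ and vanish elsewhere. Then $\|g\|_\infty\le C/\ell$ and $\|\nabla g\|\le1/\ell$. Counting lattice points in the overlap of two discs shows that

$$
\psi(r):=1-\Big|\int g^2e^{ir\cdot x}dx\Big|^2\le\min(1,C\ell|r|).\tag{A.5}
$$

Let $A_i'$ be the set of $q\in A_i$ at distance more than $1/\ell$ from both boundary circles. For $q\in A_i'$, put

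$$
F_q=\sqrt2\,g\cos(q\cdot x).
$$

These are unit vectors with wave vectors in $A_i$, and

$$
\sum_{q\in A_i'}|\hat F_q(k)|^2\le1\quad\text{for every }k.\tag{A.6}
$$

From now on $o(1)$ refers to the limit $L\to\infty$ followed by $\ell\to\infty$, with all scales fixed. For example, $|A_i'|/|A_i|=1+o(1)$.

Define the random matrix $N_R=\int g^2\mathcal N_R\,dx$.

**Lemma A.6.** *We have $|D_W\operatorname{tr}N_R|\le C_R\,\ell^{-1}(\|W\|+\|M_\omega W\|)$. Moreover, uniformly over random variables $0\le\theta\le1$,*

$$
\operatorname*{av}_{q\in A_i'}\mathrm E\,\theta^2z^R(F_q)\le C\big(\mathrm E\,\theta^2\min(1,\operatorname{tr}N_R)\big)^{1/2}+\frac{C(b_L(R)+1)}{K^2}+o(1).
$$

*Proof.* We have $D_W\operatorname{tr}N_R=2\sum_e\langle g^2Ue,\partial D_WW_e\rangle$. Lemma A.3 gives $\sum_e\|g^2Ue\|^2\le C_R/\ell^2$. Lemma A.2 and (A.1) give

$$
\sum_e\|D_WW_e\|^2\le CR(\|W\|+\|M_\omega W\|)^2 .
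$$

This proves the first claim.

For the second we use Proposition 3.5. The operator $\mathrm E\,\Xi$ is a Fourier multiplier, so (A.6) yields

$$
\operatorname{av}_q\mathrm E\langle F_q,\Xi F_q\rangle\le\frac{\mathrm E\operatorname{tr}\Xi}{|A_i'|}\le\frac{C(b_L(R)+1)}{K^2}
$$

for large $\ell$ and $L$. Since $\partial^*\nabla=I$ on $\mathcal E$,

$$
\langle F_q,\Pi F_q\rangle\le\|Q\Pi F_q\|=\|U^*\nabla F_q\|\le\sqrt2\,\|U^*(q\,g\,e^{iq\cdot x})\|+C_R/\ell .
$$

By Parseval's identity,

$$
\sum_{q\in A_i'}\|U^*(q\,g\,e^{iq\cdot x})\|^2\le(2K/R)^2L^2\operatorname{tr}N_R\le C|A_i'|\operatorname{tr}N_R .
$$

As $\Pi\le I$, it follows that $\operatorname{av}_q\langle F_q,\Pi F_q\rangle\le C\min(1,\operatorname{tr}N_R)^{1/2}+C_R/\ell$. Multiply by $\theta^2$ and take expectations. ∎

**Proof of Theorem 3.6(b).** Suppose that the conclusion fails. Since $y_i\le1$, there is $\varepsilon>0$ such that $\{i:y_i>\varepsilon\}$ has upper density $\alpha>0$. We derive a contradiction in four steps.

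*Step 1: choice of scales.* The numbers $b_L(R)$ are bounded in $L$, and the measures $\nu_R^L$ have bounded mass and support. Pass to a subsequence along which $b_L(R)\to b(R)$ and $\nu_R^L\to\nu_R$ weakly, for all $R$ and $K$. This does not decrease any $y_i$.

Put $B=2C_1/\alpha$. Fix a large power of two $K$ and then a large integer $m$; both are specified in Step 4. By Lemma A.1, the set of $i$ with $b(2^{i+1}K)>B$ has upper density at most $\alpha/2$. So infinitely many $i$ satisfy

$$
y_i>\varepsilon,\qquad b(2^{i+1}K)\le B .
$$

Among these we choose $i_1<\dots<i_m$ recursively, with scales $R_j=2^{i_j+1}K$ and radii $\rho_j>0$. Once $R_j$ is chosen, take $\rho_j$ so small that

$$
\nu_{R_j}(0<|r|\le\rho_j)\le m^{-2}.\tag{A.7}
$$

Take each $R_l$ so large that, for all $j<l$ and all $L$,

$$
\nu^L_{R_l}(|r|>\rho_j)\le m^{-2},\qquad C_{R_j}(2K/R_l)^{1/2}\le m^{-1}.\tag{A.8}
$$

Here $C_{R_j}$ is the constant of Lemma A.5, and the first requirement can be met by Lemma A.3. By (i), $\sigma R_m^2\le1$ for large $L$.

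*Step 2: averaging over scales.* Fix $l\le m$ and put

$$
\bar{\mathcal N}=\sum_{j<l}\mathcal N_{R_j},\qquad \bar N=\sum_{j<l}N_{R_j}.
$$

We claim that

$$
\limsup_{L\to\infty}\mathrm E\|g(\bar{\mathcal N}-\bar N)\|^2\le CK^2m.\tag{A.9}
$$

By stationarity, this expectation equals

$$
L^{-2}\sum_r\psi(r)\,\mathrm E\Big|\sum_{j<l}\hat{\mathcal N}_{R_j}(r)\Big|^2 .
$$

Expand the square. Each diagonal term is at most $CK^2$ by Lemma A.3.

For a term with $j<j'$, split the sum at $|r|=\rho_j$ and use the Cauchy–Schwarz inequality. The part $|r|>\rho_j$ is at most $CK/m$ by (A.8). For the other part, (A.5), (A.7) and weak convergence give

$$
\limsup_{L\to\infty}\int_{|r|\le\rho_j}\psi\,d\nu^L_{R_j}\le m^{-2},
$$

so it is also at most $CK/m$ in the limit. Summing over the pairs proves (A.9).

*Step 3: many soft modes at smaller scales.* Put $a=m^{7/8}$. Choose smooth functions $\theta_l,\tilde\theta_l$ of $\operatorname{tr}\bar N$, with values in $[0,1]$, such that

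$$
\theta_l^2+\tilde\theta_l^2=1,\qquad \theta_l=0\ \text{ if }\operatorname{tr}\bar N\le a,\qquad \tilde\theta_l=0\ \text{ if }\operatorname{tr}\bar N\ge2a .
$$

By Lemma A.6, both satisfy the hypothesis of Proposition 3.4 with $\xi=o(1)$. Since $\theta_1=0$, we may assume $l\ge2$ in this step.

For $q\in A'_{i_l}$, use the test field for $F_q$ with scales $R_1,\dots,R_{l-1}$ and $\lambda=\sqrt m$. Write $z(q)$ for the corresponding value of $z$. Summing Lemma A.5 over $j<l$, and using (3.6) and (A.8), we get

$$
\big|\mathrm E\langle\tau,\mathcal P(F_q\bar{\mathcal N})\rangle\big|\le CK\big(m\lambda^{-1/2}+(\lambda m)^{1/2}\big)+1\le CKm^{3/4}.
$$

By (A.9), replacing $\bar{\mathcal N}$ by $\bar N$ costs at most $CK\sqrt m+o(1)$. The wave vectors of $F_q$ lie within $1/\ell$ of $\pm q$, so

$$
\|\mathcal P(F_q\bar N)-\bar N[q]F_q\|\le C_{R_l}\,\ell^{-1}\operatorname{tr}\bar N .
$$

Since $\langle\tau,F_q\rangle=z(q)$, we conclude that, uniformly in $q$,

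$$
\mathrm E\big[z(q)\bar N[q]\big]\le CKm^{3/4}+o(1).
$$

The matrix $\bar N$ is positive semi-definite. Hence $\bar N[q]\ge\frac12\operatorname{tr}\bar N\,\sin^2\varphi$, where $\varphi$ is the angle between $q$ and a leading eigenvector. For $\beta>0$, the proportion of $q\in A'_{i_l}$ with $\bar N[q]<\beta^2\operatorname{tr}\bar N$ is therefore at most $C\beta+o(1)$, uniformly in $\omega$. Also, as $0\le z(q)\le1$,

$$
\theta_l^2z(q)\le\mathbf 1\big(\bar N[q]<\beta^2\operatorname{tr}\bar N\big)+\frac{z(q)\bar N[q]}{\beta^2a}.
$$

Taking $\beta=m^{-1/24}$ gives

$$
\operatorname{av}_q\mathrm E\,\theta_l^2z(q)\le CKm^{-1/24}+o(1).\tag{A.10}
$$

*Step 4: conclusion.* Let $X_q=\langle s,F_q\rangle$. By (2.3), (A.6), $Y_L\le1$ and $y_{i_l}>\varepsilon$,

$$
\varepsilon\le\operatorname{av}_q\mathrm E(1-X_q^2)+o(1).
$$

In particular, $\operatorname{av}_q\mathrm EX_q^2\le1+o(1)$.

Insert $1=\theta_l^2+\tilde\theta_l^2$. On the first part, apply Proposition 3.4 with the field of Step 3, and then (A.10). On the second part, apply Proposition 3.4 with the single scale $R_l$, and then Lemma A.6. This yields

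$$
\varepsilon\le CKm^{-1/24}+C\big(\mathrm E\,\tilde\theta_l^2\min(1,\operatorname{tr}N_{R_l})\big)^{1/2}+\frac{C(B+1)}{K^2}+o(1).\tag{A.11}
$$

The same envelope $g$ is used for every $l$, and $\tilde\theta_l$ vanishes once $\sum_{j<l}\operatorname{tr}N_{R_j}\ge2a$. Hence, for every $\omega$,

$$
\sum_{l=1}^m\tilde\theta_l^2\min(1,\operatorname{tr}N_{R_l})\le2a+1\le3m^{7/8}.
$$

Average (A.11) over $l$, use the concavity of the square root, and let $L\to\infty$ and then $\ell\to\infty$. We obtain

$$
\varepsilon\le C\Big(Km^{-1/24}+m^{-1/16}+\frac{B+1}{K^2}\Big).
$$

Neither $C$ nor $B$ depends on $K$ or $m$. Choosing first $K$ and then $m$ large gives a contradiction. ∎

**Proof of Theorem 3.6(a).** If (a) fails, there are $y>0$ and a subsequence along which $Y_L(q)\ge y$ for all $0<|q|\le q_0$. Along this subsequence, condition (ii) holds with $C_0=0$, and $y_i\ge y$ for all large $i$. This contradicts (b). ∎
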